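# Existence of good collective variables for Temperature-Accelerated Molecular Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free energy methods such as temperature-accelerated molecular dynamics (TAMD) are efficient when the system relaxes quickly at every fixed value of the collective variable. Quantitative analyses take this property as a hypothesis. It is proven here that the hypothesis can be met, with a single periodic auxiliary variable, for every potential with few slow modes, in any dimension. If $\lambda_k$ is the $k$-th nonzero eigenvalue of the generator and $\ell$ measures the barriers in thermal units, all conditional spectral gaps can be made at least $\lambda_k/(\mathrm{poly}(k)\,\ell^2)$. Having few slow modes is also necessary, and the factor $\ell^2$ is optimal. When the slow modes are separated from the rest of the spectrum, an explicit coupling to committor functions is shown to work, whatever the number of reaction channels. For two states, this coupling is a harmonic spring acting on the probit of the committor. As a consequence, TAMD can reduce the relaxation time from exponential to polynomial in the barrier height.

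## 1. Introduction

Sampling a Gibbs measure $\mu(dq)\propto e^{-\beta V(q)}dq$ is a basic task of computational statistical physics. The overdamped Langevin dynamics
$$dq_t=-\nabla V(q_t)\,dt+\sqrt{2\beta^{-1}}\,dW_t\tag{1.1}$$
needs a time exponential in the barrier height to do so. Free energy methods add a low-dimensional variable $z$, coupled to $q$ by a potential $U(q,z)$, and work with
$$A(z)=-\beta^{-1}\log\int e^{-\beta U(q,z)}dq,\qquad \pi_z(dq)=e^{-\beta(U(q,z)-A(z))}dq.\tag{1.2}$$
The usual choice is $U=V+\frac\kappa2|\xi(q)-z|^2$, where $\xi$ is a collective variable. In TAMD [19], the variable $z$ is slower and hotter than $q$:
$$\begin{cases}dq_t=-\delta^{-1}\nabla_qU(q_t,z_t)\,dt+\sqrt{2(\beta\delta)^{-1}}\,dW^q_t,\\ dz_t=-\partial_zU(q_t,z_t)\,dt+\sqrt{2\bar\beta^{-1}}\,dW^z_t.\end{cases}\tag{1.3}$$

Stoltz and Vanden-Eijnden [21] proved that, for $\delta$ small enough, (1.3) converges at nearly the rate of its averaged dynamics, to a measure close to $\nu_{\rm ref}\propto e^{-\bar\beta A(z)}\pi_z(dq)\,dz$. They argued that the method pays an algebraic price in $\delta$ for an exponential gain in temperature. Their threshold on $\delta$ depends, however, on the smallest spectral gap $\rho$ of the conditional measures $\pi_z$, which is exponentially small if a barrier remains at some value of $z$.

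Conditional Poincaré or logarithmic Sobolev constants enter in the same way in the analysis of two-temperature dynamics [1], adaptive biasing [16, 6] and umbrella sampling [14]. In all these works the quality of the collective variable is an input. This leaves two questions.

* For which potentials does a good collective variable exist?
* Are committors, widely regarded as the ideal reaction coordinates, good in this sense?

For the first question, the Hubbard–Stratonovich transformation gives examples when the interaction has a suitable quadratic form [2, 12]. For the second, committors and related coordinates are known to preserve the reaction rates and slow time scales of the *unbiased* dynamics [3, 17, 5], and committor-based biases perform well numerically [11, 22]. Preservation of rates does not control $\rho$, because accelerated sampling makes exponentially unlikely regions typical. There is also an obstruction: with several reaction channels, the measure conditioned on a level set of the committor is multimodal. Lelièvre and Minoukadeh [15] treat adaptive biasing with two channels, under structural assumptions on them. We know of no general answer to either question.

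This paper answers both. The obstruction is avoided by a coupling that is strong enough to flatten the channels, but soft enough to leave them connected through the wells. No convexity, nondegeneracy or low-temperature assumption is made, and the constants do not depend on the dimension.

**Remark 1.** These are structural results on the overdamped dynamics in continuous time. They identify functions that are good collective variables, but do not bound the cost of learning them or of discretizing (1.3). For more than two states our couplings are not harmonic. The powers of $k$ have not been optimized.

The results are stated in Sec. 2. Committors are treated in Sec. 2.1, the characterization of potentials in Sec. 2.2, and the consequences for TAMD in Sec. 2.3. The proofs occupy Secs. 3–6.

## 2. Set-up and main results

The configuration space $\mathcal D$ is a closed connected Riemannian manifold, for instance a flat torus, and $V$ is smooth. Set $\mathbb T=\mathbb R/\mathbb Z$ and
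$$\mathcal L=-\nabla V\cdot\nabla+\beta^{-1}\Delta,\qquad \Gamma(f,g)=\beta^{-1}\nabla f\cdot\nabla g,\qquad \Gamma(f)=\Gamma(f,f),\qquad \mathcal E(f)=\int\Gamma(f)\,d\mu.$$
Unless indicated otherwise, integrals, norms and scalar products refer to the probability measure $\mu$. **The letters $c,C$ denote positive absolute constants.**

For a finite measure $\pi$ with positive continuous density, $\operatorname{gap}(\pi)$ is the largest $\rho$ such that
$$\rho\,\inf_{a\in\mathbb R}\int(f-a)^2d\pi\le\int\Gamma(f)\,d\pi$$
for all Lipschitz $f$. We often use the Holley–Stroock bound [10]:
$$0<a\le d\pi'/d\pi\le b\quad\Longrightarrow\quad \operatorname{gap}(\pi')\ge(a/b)\operatorname{gap}(\pi).\tag{2.1}$$

Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-\mathcal L$, with orthonormal eigenfunctions $\phi_j$. For $\theta>0$, let
$$R_\theta=\theta(\theta-\mathcal L)^{-1}.$$
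Then $R_\theta1_S(q)$ is the probability that (1.1), started at $q$, lies in $S$ at an independent exponential time of mean $1/\theta$. This is the version of the committor that we use, with a lag time in place of a hitting time. Related regularizations appear in [4].

Fix an integer $k\ge2$ and define
$$p=\inf\Big\{\mu(B):\ \mu(B)>0,\ \langle1_B,R_{\lambda_k}1_B\rangle\ge\tfrac9{10}\mu(B)\Big\},\qquad \ell=\log\frac{8\lambda_k}{p\lambda_1}>2.\tag{2.2}$$
Thus $p$ is the mass of the lightest metastable set. In thermal units, $\ell$ is essentially the barrier $\log(\lambda_k/\lambda_1)$ plus the free energy of this set.

All but the first $k$ eigenvalues of $R_{\lambda_k}$ are at most $1/2$. Hence any $B$ in (2.2) satisfies $\sum_{j<k}\langle1_B,\phi_j\rangle^2\ge\frac45\mu(B)$, and two applications of the Cauchy–Schwarz inequality give
$$p\ge\tfrac{16}{25}\,\Big\|\sum_{j<k}\phi_j^2\Big\|^{-2}.\tag{2.3}$$

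Consider a potential $U$ on $\mathcal D\times\mathbb T$. We write
$$\rho(U)=\inf_z\operatorname{gap}(\pi_z).$$
For $K\ge1$, we call $U$ *$K$-regular* if $\beta|\partial_zU|\le K$ and $\beta|\partial_z^2U|\le K^2$. We call it an *extension* of $V$ if
$$\int_{\mathbb T}e^{-\beta U(q,z)}dz=e^{-\beta V(q)}.\tag{2.4}$$
Condition (2.4) says that, at the physical temperature, $z$ is a noisy observation of $q$ which leaves the law of $q$ unchanged. The harmonic coupling on the whole space has this property, up to an additive constant. Every positive weight $w(q,z)$ defines an extension
$$U_w(q,z)=V(q)-\beta^{-1}\log\frac{w(q,z)}{\bar w(q)},\qquad \bar w(q)=\int_{\mathbb T}w(q,z)\,dz.\tag{2.5}$$

### 2.1. Committors as collective variables

Let $\alpha:\mathbb T\to\mathbb R^k$ be a smooth loop that visits the vertices of the standard simplex in cyclic order, rests at each for a time $1/(2k)$, and moves along edges in between. We choose it so that $|\alpha'|_1\le Ck$ and $|\alpha''|_1\le Ck^2$.

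**Theorem 1 (Committors are good collective variables).** *There is an absolute constant $C_0$ such that the following holds. Set $\Theta=C_0k^7\ell^2$, and let $\theta$ satisfy*
$$\Theta\lambda_{k-1}\le\theta\le\lambda_k/\Theta.\tag{2.6}$$
*Then there is a partition $S_1,\dots,S_k$ of $\mathcal D$ for which the functions $u_i=R_\theta1_{S_i}+e^{-10k\ell}$ have these properties.*

*(a) For all $i\ne j$ and $t\in[0,2]$,*
$$\operatorname{gap}(u_i^{2-t}u_j^{t}\mu)\ge \frac{c\,\theta}{k^2\ell^2}.$$

*(b) For $w(q,z)=\prod_iu_i(q)^{2\alpha_i(z)}$, the extension $U_w$ is $Ck^2\ell$-regular, and*
$$\rho(U_w)\ge\frac{c\,\theta}{k^4\ell^2}.$$

*(c) Let $k=2$ and $\xi=\Phi^{-1}\big(u_2/(u_1+u_2)\big)$, where $\Phi$ is the standard normal distribution function. Then $|\xi|\le7\sqrt\ell$, and*
$$\operatorname{gap}\big(e^{-(\xi-y)^2/2}\mu\big)\ge c\,\theta\,\ell^{-7/2}\qquad\text{for all }|y|\le10\sqrt\ell.$$

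For $k=2$ and $t=1$, part (a) is a Poincaré inequality for the lag-time version of the reactive density of transition path theory [8]. Part (c) concerns the usual harmonic coupling, with $\kappa=\beta^{-1}$. If no $\theta$ satisfies (2.6) with $k=2$, then $\lambda_1\ge\lambda_2/\Theta^2$ and $\xi=0$ is already good. Hence *every* potential has a scalar collective variable whose Gaussian windows, for $|y|\le10\sqrt\ell$, have gap at least $c\lambda_2\ell^{-11/2}$.

By (2.1), parts (a) and (b) survive, with other constants, when each $u_i$ is replaced by a continuous function within a factor $2$ of it. Part (c) survives a uniform error $\ell^{-1/2}$ in $\xi$. In particular these functions, which are $C^1$, may be replaced by smooth ones.

**Remark 2.** A heuristic computation, not used below, explains the value of $\kappa$. For a symmetric double well on a circle, $e^{-\xi^2/2}\approx u_1u_2\approx e^{\beta(V-\max V)}$ on the exponential scale. With $\kappa=s/\beta$, the window at $y=0$ therefore has density roughly proportional to $e^{-(1-s)\beta V}$. For $s<1$ it separates the two wells, and for $s>1$ it separates the two channels.

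### 2.2. Characterization of the potentials with a good extension

The next result assumes no separation in the spectrum. In its second part, (2.4) is understood with $\mathbb T^n$ in place of $\mathbb T$.

**Theorem 2 (Good extensions and slow modes).**

*(a) For every $V$, $\beta$ and $k\ge2$, there is a smooth $Ck^2\ell$-regular extension $U$ of $V$ on $\mathcal D\times\mathbb T$ such that*
$$\rho(U)\ge\frac{c\,\lambda_k}{k^{11}\ell^2}.$$

*(b) Conversely, let $U$ be an extension on $\mathcal D\times\mathbb T^n$ with $\beta\sum_i|\partial_{z_i}U|\le K$, and set $N=\lceil K\rceil^n$. Then $\lambda_N\ge\rho(U)/e$ and $\lambda_1\ge e^{-K}\rho(U)$.*

Up to polynomial factors in $k$ and $\ell$, a good extension therefore exists if and only if there are few slow modes, and one auxiliary variable is then enough. The last inequality shows that $K$ must be at least $\log(\rho(U)/\lambda_1)$. The loss $\ell^2$ in (a) cannot be avoided either, even by allowing a larger $K$.

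**Proposition 1.** *For all sufficiently large $L$ and all $K\ge1$, there are a metric and a potential on the two-dimensional torus such that, with $\beta=1$ and $k=2$, one has $cL\le\ell\le CL$, and every $K$-regular extension satisfies $\rho(U)\le C\lambda_2/\ell^2$.*

### 2.3. Convergence of TAMD

Let $h_\delta$ be the density, with respect to the probability measure $\nu_{\rm ref}$, of the invariant measure $\nu_\delta$ of (1.3). Let $f_t$ be the density of the law at time $t$. The mean force computed by TAMD is $F_\delta(z)=\mathbb E_{\nu_\delta}[\partial_zU\mid z]$. Tracking constants in the coercivity argument of [21] gives the following estimate.

**Proposition 2.** *Let $U$ be smooth and $K$-regular, with $\rho(U)\ge\rho$. Let $0<\bar\beta\le\beta/K$, $0<\varepsilon\le1/50$ and $\delta=\varepsilon^2\bar\beta\rho/K^4$. Then*
$$\|f_t-h_\delta\|_{L^2(\nu_{\rm ref})}\le e^{-t/(36\bar\beta)}\|f_0-h_\delta\|_{L^2(\nu_{\rm ref})},$$
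$$\|h_\delta-1\|_{L^2(\nu_{\rm ref})}\le C\varepsilon,\qquad \beta\int_{\mathbb T}|F_\delta-A'|\,dz\le CK\varepsilon.$$

The cost of TAMD is measured on the clock $t/\delta$, on which $q$ moves at the speed of (1.1). The relaxation time on this clock is at most $36K^4/(\varepsilon^2\rho)$, so Theorem 2 implies:

**Corollary 1.** *For every $V$, $\beta$, $k\ge2$ and $\varepsilon\le1/50$, there are an extension on $\mathcal D\times\mathbb T$ and parameters $\bar\beta,\delta$ for which TAMD has the accuracy stated in Proposition 2, with $K=Ck^2\ell$, and has physical relaxation time at most*
$$\frac{C\,k^{19}\ell^6}{\varepsilon^2\lambda_k}.$$

The original relaxation time $1/\lambda_1$ enters only through its logarithm. With $\theta=\lambda_k/\Theta$, polynomial bounds follow in the same way for the smoothed couplings of Theorem 1. In case (c) one takes $U=V+\frac1{2\beta}(\xi-10\sqrt\ell\cos2\pi z)^2$, which is $C\ell$-regular.

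For example, fix a Morse potential with $k$ local minima and let $\beta\to\infty$. Then $\lambda_{k-1}$ is exponentially small and $\lambda_k$ is bounded below [9]. Conjugating $-\mathcal L$ to $-\beta^{-1}\Delta+\frac\beta4|\nabla V|^2-\frac12\Delta V$ gives $\lambda_k=O(\beta)$ and $\|\phi_j\|_\infty\le e^{O(\beta)}$ for $j<k$. Hence $\ell=O(\beta)$ by (2.1) and (2.3). Both theorems apply, and the cost is polynomial in $\beta$.

**Remark 3.** The results also apply to static biasing. For a $K$-regular extension, let $\tilde\pi=\int\pi_z\,dz$ be the flat-histogram measure. Since $|\partial_z\pi_z(f)|^2\le K^2\operatorname{Var}_{\pi_z}f$, the decomposition of the variance gives $\operatorname{gap}(\tilde\pi)\ge\rho(U)/(1+K^2)$. The probability density proportional to $e^{-\beta A}$ is at most $1+K$, so $\mu\le(1+K)\tilde\pi$. In Theorem 1(b), $d\tilde\pi/d\mu$ is a function of the committors alone. A bias acting only on the committors thus removes the metastability, with polynomially bounded importance weights.

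## 3. Proof of Theorem 1

We first construct the partition, for an arbitrary $0<\theta\le\lambda_k$. Write $R=R_\theta$ and $Q(dq,dq')=\mu(dq)R(q,dq')$. The measure $Q$ is symmetric, and $Q(S,T)=\langle1_S,R1_T\rangle$.

**Lemma 1.** *There is a Borel partition $S_1,\dots,S_m$ of $\mathcal D$, with $m\le k$, such that the functions $\chi_i=R1_{S_i}$ satisfy:*

*(i) $\mu(S_i)\ge p$ and $\mu(\chi_i\ge1/2)\ge p/2$;*

*(ii) $\chi_i\ge ck^{-2}$ almost everywhere on $S_i$;*

*(iii) with $\gamma=ck^{-4}$, every $f\in L^2(\mu)$ of mean zero on $S_i$ obeys*
$$\gamma\int_{S_i}f^2\le\frac12\iint_{S_i\times S_i}(f(q)-f(q'))^2\,dQ.$$

Let $P$ be the conditional expectation with respect to this partition. Summing (iii) over $i$ gives
$$\|g-Pg\|^2\le\gamma^{-1}\langle g,(1-R)g\rangle\le\frac{\mathcal E(g)}{\gamma\theta}.\tag{3.1}$$
Set $\eta=e^{-10k\ell}$, $u_i=\chi_i+\eta$ and $\omega_i=\eta/u_i$. The next lemma says that adding $\eta$ is harmless.

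**Lemma 2.** *For all $i$ and all $g\in L^2(\mu)$,*
$$\int g^2\omega_i\le2\|g-Pg\|^2+4e^{-\ell}\|g\|^2.$$

These lemmas are proven in Secs. 3.1 and 3.2. By elliptic regularity, $\chi_i$ belongs to $W^{2,r}$ for all $r<\infty$. It is positive, and
$$\mathcal Lu_i=\theta(1-a_i)u_i,\qquad a_i=\frac{1_{S_i}+\eta}{u_i}.\tag{3.2}$$
For a positive function $u$ of this regularity and a Lipschitz $f$, integration by parts gives the ground state identity
$$\int\Gamma(f)u^2=\mathcal E(fu)+\int f^2u\,\mathcal Lu.\tag{3.3}$$

The key estimate uses the logarithm of a ratio of committors as a Lyapunov function. The underlying algebra is that of the supersolution construction of Hardy inequalities [7].

**Lemma 3.** *There is an absolute constant $C_1$ such that the following holds. Assume (2.6), and let $H\ge1$ satisfy $C_1H^2k^7\ell\le\Theta$. Let $i\ne j$, $x=\log(u_j/u_i)$, and $\psi\in C^1(\mathbb R)$ with $0\le\psi'\le H$. Then*
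$$\operatorname{gap}\big(u_iu_je^{\psi(x)}\mu\big)\ge\frac{c\,\theta}{(Hk\ell)^2}.$$

*Proof.* Set $h=11k\ell$, so that $|x|\le h$. Put $w_0=u_iu_j$ and $w=w_0e^{\psi(x)}$. Given a Lipschitz $f$, subtract a constant from it so that $g=f\sqrt w$ has $\mu$-mean zero on $S_j$. Write
$$I=\int\Gamma(f)w,\qquad Y=\int g^2a_j,\qquad N=\mathcal E(g)+\theta\|g\|^2.$$
It suffices to prove that $N\le CH^2h^2I$.

Since $w_0\nabla x=u_i\nabla u_j-u_j\nabla u_i$, equation (3.2) gives, for Lipschitz $F$,
$$\int\Gamma(F,x)w_0=\int F(u_j\mathcal Lu_i-u_i\mathcal Lu_j)=\theta\int F(a_j-a_i)w_0.$$
With $F=f^2e^{\psi(x)+x/h}$, this reads
$$\int e^{x/h}\Big[\big(\psi'(x)+h^{-1}\big)g^2\Gamma(x)+2fw\,\Gamma(f,x)+\theta g^2a_i\Big]=\theta\int e^{x/h}g^2a_j.$$
We use $\psi'\ge0$, $e^{-1}\le e^{x/h}\le e$, and $2|f\Gamma(f,x)|\le f^2\Gamma(x)/(2h)+2h\Gamma(f)$. This yields
$$\frac1{2h}\int g^2\Gamma(x)+\theta\int g^2a_i\le e^2(2hI+\theta Y).\tag{3.4}$$

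Next, the chain rule and (3.2) give
$$\frac{\mathcal L\sqrt{w_0}}{\sqrt{w_0}}=\theta-\frac\theta2(a_i+a_j)-\frac14\Gamma(x).$$
Applying (3.3) to $u=\sqrt{w_0}$ and to the function $fe^{\psi(x)/2}$, we obtain
$$N=\int\Gamma\big(fe^{\psi(x)/2}\big)w_0+\frac14\int g^2\Gamma(x)+\frac\theta2\int g^2(a_i+a_j).$$
The first term is at most $2I+\frac12H^2\int g^2\Gamma(x)$. By (3.4),
$$N\le CH^2h\,(hI+\theta Y).\tag{3.5}$$

It remains to absorb $\theta Y$. We have $Pg=0$ on $S_j$, and $a_j\le Ck^21_{S_j}+\omega_j$ by Lemma 1(ii). Lemma 2 then gives
$$Y\le Ck^2\|g-Pg\|^2+4e^{-\ell}\|g\|^2.$$
Let $g_0$ be the orthogonal projection of $g$ on the span of $\phi_0,\dots,\phi_{k-1}$. By (3.1) applied to $g_0$,
$$\|g-Pg\|^2\le2\|g-g_0\|^2+2\|g_0-Pg_0\|^2\le\frac{2\mathcal E(g)}{\lambda_k}+\frac{2\lambda_{k-1}}{\gamma\theta}\|g\|^2.$$
Moreover $e^{-\ell}\le\lambda_1/\lambda_k\le\Theta^{-1}$. Together with (2.6), these bounds give $\theta Y\le Ck^6\Theta^{-1}N$. If $C_1$ is large enough, the last term of (3.5) is therefore at most $N/2$. ∎

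*Proof of Theorem 1.* By (3.1) and the min–max principle, $\lambda_m\ge\gamma\theta$. This exceeds $\lambda_{k-1}$ when $C_0$ is large, so $m=k$.

For (a), we may assume $t\ge1$ by exchanging $i$ and $j$. Apply Lemma 3 with $\psi(x)=(t-1)x$ and $H=1$.

For (b), each $w(\cdot,z)$ is one of the weights in (a). Since $\sum_iu_i\ge1$ and $u_i\le2$,
$$\frac1{2k^2}\le\frac1{2k}\sum_iu_i^2\le\bar w\le4.$$
The bound on $\rho(U_w)$ follows from (2.1). Regularity follows from $|\log u_i|\le10k\ell$ and the bounds on $\alpha'$ and $\alpha''$.

For (c), note that $u_1+u_2=1+2\eta$. Thus $\eta/2\le\Phi(-|\xi|)\le\frac12e^{-\xi^2/2}$, which gives $\xi^2\le40\ell$. The variables $\xi$ and $x=\log(u_2/u_1)$ are related by the diffeomorphism $x=\log(\Phi(\xi)/\Phi(-\xi))$ of $\mathbb R$. The standard bounds on the Gaussian tail give
$$c\le\frac{dx}{d\xi}=\frac{\Phi'(\xi)}{\Phi(\xi)\Phi(-\xi)}\le C(1+|\xi|).$$
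Up to a factor independent of $q$,
$$e^{-(\xi-y)^2/2}\ \propto\ \frac{dx}{d\xi}\,u_1u_2\,e^{y\xi}.$$
By symmetry we may assume $y\ge0$. Then $\psi(x)=y\,\xi(x)$ is admissible in Lemma 3 with $H=C\sqrt\ell$, provided $C_0$ is large. This gives a gap $c\theta\ell^{-3}$. By (2.1), the factor $dx/d\xi$ costs at most $C\sqrt\ell$. ∎

### 3.1. Proof of Lemma 1

We follow the strategy of Oveis Gharan and Trevisan [20] for graphs, which is to find expanding cores and extend them by a minimal cut. We apply it to the resolvent and choose the cores variationally. The operator $R$ is compact and nonnegative, and has at most $k$ eigenvalues above $1/2$.

*The cores.* Set $s(B)=Q(B,B)/\mu(B)$, with $s(B)=0$ for null sets. For $n\le k+1$, set
$$t_n=\frac{19}{20}-\frac n{40k}\ge\frac9{10}.$$
Maximize $\sum_{i=1}^m(s(B_i)-t_i)$ over $0\le m\le k+1$ and disjoint Borel sets $B_1,\dots,B_m$.

To see that the maximum is attained, replace the indicators by functions $b_i\ge0$ with $\sum b_i\le1$. These form a weakly compact convex subset of $L^2(\mu)^m$, whose extreme points are families of indicators. The functional $b\mapsto\langle b,Rb\rangle/\int b$ is convex. It is weakly continuous because $R$ is compact. This includes continuity at $0$, since $b/(\int b)^{1/2}$ has norm at most $1$ and tends weakly to $0$ when $\int b\to0$. Bauer's maximum principle gives an extreme maximizer.

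The family $\{\mathcal D\}$ has a positive value, so $m\ge1$. Deleting a set cannot increase the value, so $s(B_i)\ge t_m\ge9/10$. For $v=\sum v_i1_{B_i}$ it follows that
$$\langle v,Rv\rangle\ge\sum_iv_i^2\big(Q(B_i,B_i)-Q(B_i,B_i^c)\big)\ge\tfrac45\|v\|^2.$$
Hence $m\le k$, and families with one more set are admissible. Adding a set $T$ shows that
$$Q(T,T^c)\ge\mu(T)/20\qquad\text{if }T\text{ is disjoint from all }B_i.\tag{3.6}$$

Now let $B_i=T\sqcup T'$. Replacing $B_i$ by one of these sets, or by both, shows that $s(T),s(T')\le s(B_i)$ and $s(T)+s(T')\le s(B_i)+t_{m+1}$. Since $s(B_i)-t_{m+1}\ge1/(40k)$,
$$2Q(T,T')=\mu(T)\big(s(B_i)-s(T)\big)+\mu(T')\big(s(B_i)-s(T')\big)\ge\frac{\min(\mu(T),\mu(T'))}{40k}.\tag{3.7}$$

*The partition.* Choose a partition with $S_i\supset B_i$ that maximizes $\sum_iQ(S_i,S_i)$. It exists by the same convexity argument. Moving $T\subset S_i\setminus B_i$ to $S_j$ shows that $Q(T,S_j)\le Q(T,S_i\setminus T)$ for $j\ne i$. With (3.6), this gives
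$$\mu(T)\le20k\,Q(T,S_i\setminus T)\qquad\text{for }T\subset S_i\setminus B_i.\tag{3.8}$$

Let $T\subset S_i$ satisfy $\mu(T\cap B_i)\le\mu(B_i)/2$, and set $X=Q(T,S_i\setminus T)$. By (3.7) and (3.8),
$$\mu(T\cap B_i)\le80kX,\qquad \mu(T\setminus B_i)\le20k\big(X+\mu(T\cap B_i)\big).$$
Applying this to a set or to its complement in $S_i$, we find that
$$Q(T,S_i\setminus T)\ge ck^{-2}\min\big(\mu(T),\mu(S_i\setminus T)\big)\qquad\text{for all }T\subset S_i.\tag{3.9}$$

Since $Q(T,S_i\setminus T)\le\int_T\chi_i$, taking small sets $T$ proves (ii). Inequality (3.9) also bounds the conductance of the reversible chain on $S_i$ obtained from $R$ by rejecting moves out of $S_i$. By Cheeger's inequality [13], the spectral gap of a reversible kernel is at least one eighth of its squared conductance. This proves (iii).

Finally, $R\le R_{\lambda_k}$ as operators, so $\mu(B_i)\ge p$. The function $\chi_i\le1$ has mean at least $9/10$ on $B_i$. It is therefore at least $1/2$ on four fifths of $B_i$, which proves (i). ∎

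### 3.2. Proof of Lemma 2

We claim that
$$\mu(\chi_i<e^{-9k\ell})\le pe^{-\ell}.\tag{3.10}$$
The idea is that a wider spread of $\log\chi_i$ would produce more than $k$ slow modes.

Set $a=\log\chi_i$ and $F_t=e^{-|a-t|/4}$. We have $\mathcal La+\Gamma(a)=\mathcal L\chi_i/\chi_i\le\theta$. Testing against $F_t^2$ gives
$$\int F_t^2\Gamma(a)\le\theta\|F_t\|^2+2\int F_t\Gamma(F_t,a)\le\theta\|F_t\|^2+\frac12\int F_t^2\Gamma(a).$$
Consequently
$$\int F_t^2\Gamma(a)\le2\theta\|F_t\|^2,\qquad \mathcal E(F_t)\le\frac\theta8\|F_t\|^2.\tag{3.11}$$

Suppose that (3.10) fails, and let $t\in[1-9k\ell,-2]$. By this assumption and Lemma 1(i), both $\{a\le t-1\}$ and $\{a\ge t+1\}$ have measure at least $pe^{-\ell}$. The truncation of $a-t$ to $[-1,1]$ then has variance at least $2pe^{-\ell}$. The Poincaré inequality for $\mu$ and (3.11) give
$$2pe^{-\ell}\lambda_1\le e^{1/2}\int F_t^2\Gamma(a)\le4\lambda_k\|F_t\|^2.$$
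By (2.2), this means $\|F_t\|\ge2e^{-\ell}$.

Set $G_t=(F_t-e^{-\ell})_+$. Then $\|G_t\|\ge\|F_t\|/2>0$, so $\mathcal E(G_t)\le\frac\theta2\|G_t\|^2$. Moreover $G_t$ vanishes outside $\{|a-t|<4\ell\}$. The values $t=-2-8j\ell$, for $0\le j\le k$, give $k+1$ functions living on disjoint sets. The min–max principle yields $\lambda_k\le\theta/2$, a contradiction. This proves (3.10).

Outside the set in (3.10) we have $\omega_i\le e^{-\ell}$, and $\omega_i\le1$ everywhere. Since $\mu(S_j)\ge p$, the mean of $\omega_i$ on each $S_j$ is at most $2e^{-\ell}$. The lemma follows from $g^2\le2(g-Pg)^2+2(Pg)^2$. ∎

## 4. Proof of Theorem 2

We use the objects of Sec. 3 with $\theta=\lambda_k$. Lemmas 1 and 2 remain available, but Lemma 3 does not. We first treat the vertices of the simplex, and then join them in a different way.

**Lemma 4.** *For every $i$, $\operatorname{gap}(u_i^2\mu)\ge\gamma^2\theta/12$.*

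*Proof.* We drop the index $i$ and write $u=R\sigma$ with $\sigma=1_S+\eta$. Let $f$ have mean zero on $S$, and set $g=fu$ and $I=\int\Gamma(f)u^2$. By (3.3),
$$I=\mathcal E(g)+\theta\|g\|^2-\theta\int f^2u\sigma.\tag{4.1}$$
Completing the square gives $\mathcal E(g)+\theta\|g\|^2\ge2\theta\langle g,v\rangle-\theta\langle v,Rv\rangle$ for all $v\in L^2(\mu)$. With $v=f\sigma$ and Lemma 1(iii), we obtain
$$I\ge\frac\theta2\iint(f(q)-f(q'))^2\sigma(q)\sigma(q')\,dQ\ge\gamma\theta\int_Sf^2.$$
Returning to (4.1) and using $u\le2$,
$$\mathcal E(g)+\theta\int g^2(1-\omega)=I+\theta\int_Sf^2u\le\frac{3I}\gamma.$$
Since $4e^{-\ell}\le1/2$, Lemma 2 and (3.1) give
$$\frac12\|g\|^2\le\int g^2(1-\omega)+\frac{2\mathcal E(g)}{\gamma\theta}\le\frac{6I}{\gamma^2\theta}.\qquad∎$$

The *overlap* of two probability measures is the total mass of their minimum. The following decomposition bound is standard; compare [18].

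**Lemma 5.** *If two probability measures $\pi,\pi'$ have gaps at least $\rho$ and overlap at least $1/8$, then every convex combination of them has gap at least $\rho/17$.*

*Proof.* Integrate $(\pi f-\pi'f)^2\le2(f-\pi f)^2+2(f-\pi'f)^2$ against $\pi\wedge\pi'$. This gives $(\pi f-\pi'f)^2\le16(\operatorname{Var}_\pi f+\operatorname{Var}_{\pi'}f)$. The variance under $t\pi+(1-t)\pi'$ is therefore
$$t\operatorname{Var}_\pi f+(1-t)\operatorname{Var}_{\pi'}f+t(1-t)(\pi f-\pi'f)^2\le17\big(t\operatorname{Var}_\pi f+(1-t)\operatorname{Var}_{\pi'}f\big).\qquad∎$$

The next lemma joins two measures whose overlap may be exponentially small. The bridge is built from the occupation measure of the $\pi$-reversible diffusion started from $\pi'$.

**Lemma 6.** *Let $\pi,\pi'$ be probability measures with positive $C^1$ densities and gaps at least $\rho$. Suppose that $|\log(d\pi'/d\pi)|\le h$, with $h\ge1$. Then there is a probability measure $\hat\pi$ with continuous density such that*
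$$\operatorname{gap}(\hat\pi)\ge\frac\rho{9h^2},\qquad\Big|\log\frac{d\hat\pi}{d\pi}\Big|\le h,$$
*and whose overlap with each of $\pi,\pi'$ is at least $1/8$.*

*Proof.* Set $r=d\pi'/d\pi$ and $\tau=h/\rho$. Let $v\in H^1$ solve
$$\int(v-r)F\,d\pi+\tau\int\Gamma(v,F)\,d\pi=0\qquad\text{for all }F\in H^1.\tag{4.2}$$
The function $v$ is continuous by elliptic regularity, and $e^{-h}\le v\le e^h$ by the maximum principle. Taking $F=1$ shows that $\nu=v\pi$ is a probability measure. Set $\hat\pi=(\pi'+\nu)/2$.

Taking $F=\log v$ gives $4\tau\int\Gamma(\sqrt v)\,d\pi\le2h$, so $\operatorname{Var}_\pi\sqrt v\le1/2$. By the Cauchy–Schwarz inequality,
$$\frac12\le\Big(\int\sqrt v\,d\pi\Big)^2\le\int\max(1,v)\,d\pi\int\min(1,v)\,d\pi\le2\int\min(1,v)\,d\pi.$$
Thus $\hat\pi$ has overlap at least $1/8$ with $\pi$, and at least $1/2$ with $\pi'$.

Now take $F=f^2v^{1/h}$, with $f$ Lipschitz. Young's inequality gives
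$$\int f^2v^{1/h}(v-r)\,d\pi=-\tau\int v^{1/h}\Big(\frac{f^2\Gamma(v)}{hv}+2f\Gamma(f,v)\Big)d\pi\le\tau h\int v^{1/h}\Gamma(f)\,d\nu.$$
Since $e^{-1}\le v^{1/h}\le e$,
$$\int f^2d\nu\le e^2\Big(\int f^2d\pi'+\frac{h^2}\rho\int\Gamma(f)\,d\nu\Big).$$
For $f$ centered under $\pi'$, the Poincaré inequality for $\pi'$ now yields $\int f^2d\hat\pi\le9h^2\rho^{-1}\int\Gamma(f)\,d\hat\pi$. ∎

*Proof of Theorem 2(a).* If $m=1$, then $u_1$ is constant and $U=V$ works by Lemma 4. Assume $m\ge2$.

Since $\eta\le u_i\le2$, Lemma 6 applies with $h=41k\ell$ to the normalizations of $u_i^2\mu$ and $u_{i+1}^2\mu$, indices being cyclic. Let $v_{2i-1}=u_i^2$. Let $v_{2i}$ be the $\mu$-density of the corresponding bridge, rescaled to have maximum $1/m$. For some $M=Ck\ell\ge2$,
$$v_j\ge2e^{-M},\qquad \frac1m\le\sum_{j=1}^{2m}v_j\le5.$$
Replace each $v_j$ by a smooth function between $v_j/2$ and $v_j$, keeping the notation. By Lemmas 4–6 and (2.1), every nonzero measure $(av_j+bv_{j+1})\mu$ with $a,b\ge0$ has gap at least $c\lambda_k/(k^{10}\ell^2)$.

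Fix a smooth $\zeta:\mathbb R_+\to[0,1]$, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Define
$$\zeta_j(z)=\zeta\Big(2m\operatorname{dist}_{\mathbb T}\big(z,\tfrac j{2m}\big)\Big),\qquad w(q,z)=\sum_{j=1}^{2m}e^{-2M\zeta_j(z)}v_j(q).$$
For each $z$, at least one $\zeta_j(z)$ vanishes, and all but at most two consecutive ones equal $1$. The terms with $\zeta_j(z)=1$ sum to at most $5e^{-2M}\le e^{-M}$, so they are dominated by a term with $\zeta_j(z)=0$. By (2.1),
$$\operatorname{gap}\big(w(\cdot,z)\mu\big)\ge\frac{c\lambda_k}{k^{10}\ell^2}.$$

The $\zeta_j$ are translates of each other, so $\bar w$ is a constant multiple of $\sum_jv_j$. Hence $\max\bar w/\min\bar w\le10k$, and (2.1) gives the stated bound on $\rho(U_w)$. Finally, $|\partial_zw|\le CmMw$ and $|\partial_z^2w|\le C(mM)^2w$, so $U_w$ is $Ck^2\ell$-regular. ∎

*Proof of Theorem 2(b).* We use the argument that gives a higher-order gap for mixtures; see [12]. Divide $\mathbb T^n$ into $N$ equal cubes. Integrating $e^{-\beta U}$ over each cube writes $\mu=\sum_{j=1}^N\mu_j$, by (2.4).

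On a cube, $\beta U(q,\cdot)$ differs from its value at the center by at most $1/2$. Hence $\operatorname{gap}(\mu_j)\ge\rho(U)/e$ by (2.1). The functions centered under every $\mu_j$ form a space of codimension at most $N$, on which $\mathcal E(f)\ge\rho(U)\|f\|^2/e$. This gives $\lambda_N\ge\rho(U)/e$. The same argument with a single cube gives $\lambda_1\ge e^{-K}\rho(U)$. ∎

## 5. Proof of Proposition 1

The example has two wells, joined by many parallel channels that barely communicate. Take coordinates $x\in\mathbb R/4L\mathbb Z$ and $y\in\mathbb R/2\pi\mathbb Z$. Set
$$X=\operatorname{dist}(x,0),\qquad d=\min(X,2L-X),\qquad N=\lceil16e^K\rceil.$$
Choose a smooth $2L$-periodic $v(x)$ with $|v-d|\le1$. Choose a smooth $a(x)>0$, equal to $1$ for $d\le1$ and to $(NL)^{-2}$ for $d\ge2$. For the metric $dx^2+a^{-1}dy^2$ and the potential $V=v-\frac12\log a$,
$$\mu\propto e^{-v(x)}dx\,dy,\qquad\Gamma(f)=|\partial_xf|^2+a(x)|\partial_yf|^2.$$

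*The spectrum.* On each of the halves $\{X\le L\}$ and $\{X\ge L\}$, we use Hardy's inequality
$$\int_0^L(f(x)-f(0))^2e^{-x}dx\le4\int_0^Lf'(x)^2e^{-x}dx.$$
It controls the deviation of $f(\cdot,y)$ from its average over $\{d\le1\}$. The variance in $y$ of this average is controlled because $a=1$ there. Each half therefore has gap at least $c$, so $\lambda_2\ge c$.

Test functions of $x$ give $\lambda_2\le C$ and $\lambda_1\le Ce^{-L}$. For large $L$ the eigenvalue $\lambda_1$ is thus simple, so $\phi_1$ does not depend on $y$. Comparison with Lebesgue measure in $x$ and the one-dimensional Sobolev inequality give $\lambda_1\ge e^{-CL}$ and $\|\phi_1\|_\infty\le e^{CL}$. By (2.3), $cL\le\ell\le CL$. It now suffices to show that $\rho(U)\le128/L^2$.

*The conditional gaps.* By symmetry, $\mu(X)=L$. Since $\mu$ is a mixture of the $\pi_z$, and $z\mapsto\pi_z(X)$ is continuous, there is a $z$ with $\pi_z(X)=L$. If $\operatorname{Var}_{\pi_z}X\ge L^2/32$, the test function $X$ gives the result.

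Otherwise, Chebyshev's inequality shows that $\varphi=(L/2-|X-L|)_+$ satisfies $\pi_z(\varphi^2)\ge L^2/32$. The functions $f_n=\varphi e^{iny}$ are orthogonal in $L^2(\mu)$. Moreover $d\pi_z/d\mu\le e^K$, by (2.4) and regularity. Bessel's inequality gives
$$\sum_{n=1}^N|\pi_z(f_n)|^2\le L^2e^K/4.$$
Hence some $n\le N$ has $|\pi_z(f_n)|^2\le L^2/64$, and so $\operatorname{Var}_{\pi_z}f_n\ge L^2/64$. On the support of $\varphi$ we have $a=(NL)^{-2}$, so $\Gamma(f_n)\le2$. Applying the Poincaré inequality to the real and imaginary parts of $f_n$ gives $\operatorname{gap}(\pi_z)\le128/L^2$. ∎

## 6. Proof of Proposition 2

In this section, norms and adjoints refer to $L^2(\nu_{\rm ref})$. Let $\Pi f(z)=\pi_z(f(\cdot,z))$ and $b=\beta(\partial_zU-A')$. Differentiating (1.2) gives
$$\Pi b=0,\qquad(\Pi f)'=\Pi(\partial_zf)-\Pi(bf),\qquad\beta A''=\Pi(\beta\partial_z^2U)-\Pi(b^2).$$
It follows that $|b|\le2K$, $|\partial_zb|\le3K^2$ and $|\bar\beta A'|\le1$. Since $\partial_z^*=-\partial_z+b+\bar\beta A'$, the function $W=\partial_z^*b$ satisfies $\Pi W=0$ and $|W|\le9K^2$. As in [21], the generator $\mathscr L$ of (1.3) can be written as
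$$\bar\beta\mathscr L=-\frac{\bar\beta}{\beta\delta}\nabla_q^*\nabla_q-\partial_z^*\partial_z+\Big(1-\frac{\bar\beta}\beta\Big)b\,\partial_z.$$

Let $f$ be smooth with mean zero. Set $\bar f=\Pi f$, $f^\perp=f-\bar f$ and $X=\|\partial_zf\|+K\|f^\perp\|$. Then $\|\bar f'\|\le2X$. The oscillation of $\bar\beta A$ is at most $1/2$, so $\|\bar f\|\le\|\bar f'\|$, and therefore $\|f\|\le3X$. Since $\partial_z^*(b\bar f)=W\bar f-b\bar f'$ has zero conditional mean,
$$|\langle f,b\,\partial_zf\rangle|=|\langle f^\perp,b\,\partial_zf+W\bar f-b\bar f'\rangle|\le33K^2X\|f^\perp\|.$$
We combine this with the conditional Poincaré inequality and with $\|\partial_zf\|^2\ge X^2/2-K^2\|f^\perp\|^2$. For $\varepsilon\le1/50$, Young's inequality gives
$$-\bar\beta\langle f,\mathscr Lf\rangle\ge\frac{K^4}{2\varepsilon^2}\|f^\perp\|^2+\frac{X^2}4\ge\frac{K^4}{2\varepsilon^2}\|f^\perp\|^2+\frac{\|f\|^2}{36}.\tag{6.1}$$
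Gronwall's lemma, applied to $f=f_t-h_\delta$, proves the exponential convergence.

For $f=h_\delta-1$, stationarity gives $-\bar\beta\mathscr L^*f=(1-\bar\beta/\beta)W$. The left-hand side of (6.1) is then at most
$$9K^2\|f^\perp\|\le\frac{K^4}{2\varepsilon^2}\|f^\perp\|^2+\frac{81}2\varepsilon^2.$$
Hence $\|h_\delta-1\|\le C\varepsilon$.

Finally, $\beta(F_\delta-A')=\Pi\big(b(h_\delta-1)\big)/\Pi h_\delta$, and this quantity is always at most $2K$ in absolute value. Distinguishing the cases $\Pi h_\delta\ge1/2$ and $\Pi h_\delta<1/2$ bounds it by $4K\,\Pi|h_\delta-1|$. The $z$-marginal of $\nu_{\rm ref}$ has density at least $e^{-1/2}$, so integration in $z$ gives the last estimate. ∎
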